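\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,enumitem,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\avg}{\textsc{Avg}}
\newcommand{\med}{\textsc{Med}}
\newcommand{\util}{\textsc{Util}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\md}{med}
\setlist[enumerate]{label=(\arabic*),topsep=4pt,itemsep=0pt}

\title{\bf No Escaping the Average:\\ Complete and Robust Characterizations in Portioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

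\begin{abstract}
In portioning, $n$ agents propose divisions of a resource among $m$ candidates, and a rule combines the proposals. Elkind, Greger, Lederer, Suksompong, and Teh characterized the average among anonymous, score-unanimous rules in two ways: by independence for $m\ge3$, and by being continuous and coordinate-wise for $m\ge4$. We strengthen their theorem in two directions. First, we determine all score-unanimous coordinate-wise rules, for every $m$ and without anonymity or continuity. For three candidates the class is large. Within it, up to instances with single-minded agents, score-representation selects the average, while for $n\ge3$ Pareto optimality selects an explicit family of medians. Second, we prove that both characterizations are stable. A rule that satisfies the axioms up to an error $\eps$ lies within $O(\eps)$ of the average, or of a weighted average if it is not anonymous. The constants depend on neither $n$ nor $m$, and the linear rate is optimal. For coordinate-wise rules that use one continuous function for all $m$, we also find the optimal constant.
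\end{abstract}

\section{Introduction}

The members of a housing cooperative have each written down how they would split next year's funds among the roof, the garden, and the heating. The treasurer plans to summarize the figures for each item separately and rescale the results to fit the budget. She also wants to promise that, whenever all members name the same amount for an item, the item will receive that amount. Which summaries can she use? Does she gain any real freedom if she only has to keep her promise to within a small percentage?

These are questions about \emph{portioning} with cardinal preferences \citep{FPPV}. An extensive axiomatic study by \citet{EGLST} culminates in the following result on the average rule \avg{} (their Theorem~7.1), which holds for any number $n\ge2$ of agents.
\begin{enumerate}[label=(\Alph*)]
\item With $m\ge3$ candidates, anonymity, score-unanimity, and independence characterize \avg{}.
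\item With $m\ge4$ candidates, anonymity, score-unanimity, and continuity characterize \avg{} among coordinate-wise rules.
\end{enumerate}
The treasurer's procedure is a coordinate-wise rule, and her promise is score-unanimity. Yet (B) answers neither of her questions, because it excludes three candidates and requires the promise to be kept exactly. The second limitation also applies to (A). Its proof, on which (B) rests, proceeds one agent at a time, so an error allowed at each step accumulates with the size of the electorate.

\subsection{Overview of Contributions}

We first replace (B) by a complete classification (Section~\ref{sec:exact}), summarized in Table~\ref{tab}. For $m\ge4$, a score-unanimous coordinate-wise rule is a weighted average on all \emph{regular} instances, that is, those in which no agent gives everything to one candidate. For $m=3$, the admissible summaries are precisely those that commute with translations and reflections and stay within the range of the reports. We call them \emph{centers}. We deduce that (B) extends to $m=3$ when anonymity is replaced by score-representation.

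\begin{table}[t]
\centering
\begin{tabular}{|l||c|c|}
\hline
Axioms & $m=3$ & $m\ge4$\\ \hline\hline
Score-unanimity & centers & weighted averages\\ \hline
\quad and score-representation & \avg{} & \avg{}\\ \hline
Pareto optimality ($n\ge3$) & tethered medians & dictatorships\\ \hline
\quad and anonymity, $n=3$ & a one-parameter family & none\\ \hline
\quad and anonymity, odd $n\ge5$ & \med{} & none\\ \hline
\quad and anonymity, even $n\ge4$ & none & none\\ \hline
\end{tabular}
\caption{The coordinate-wise rules satisfying each set of axioms, described by their behavior on regular instances. No entry assumes continuity.}
\label{tab}
\end{table}

We then identify the Pareto optimal members of the class (Section~\ref{sec:po}). For $m=3$ and $n\ge3$, these are the medians of strong simple games, together with exceptional variants in which certain agents can keep the summary within a fixed distance of their reports. This yields a characterization of the normalized median rule \med{}.

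Finally, we prove robust forms of both (A) and (B) (Section~\ref{sec:robust}). For anonymous rules, they say the following, whatever the values of $n$ and $m$ in the ranges above.
\begin{itemize}[itemsep=0pt]
\item A score-unanimous rule that violates independence by at most $\eps$ gives each candidate its average score up to $14\eps$.
\item A continuous coordinate-wise rule that respects unanimous scores up to a factor $\lambda$ is within $\ell_1$ distance $60(\lambda^2-1)$ of \avg{}.
\end{itemize}
The cases $\eps=0$ and $\lambda=1$ are (A) and (B). Without anonymity, both statements hold for some weighted average, with larger absolute constants. If one continuous summary is used for every number of candidates, the second bound improves to $2(1-\lambda^{-2})$, with or without anonymity. We show that this bound is optimal, and that it does not extend to any fixed $m$.

\subsection{Further Related Work}

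The exact statement (A) has a classical counterpart without anonymity. \citet{AW} proved that, for $m\ge3$, the independent rules that preserve unanimous zeros are the weighted averages; see also \citet{McC} and \citet{ANW}. Our contribution to (A) is therefore its robust form. Rules with a normalization step were studied by \citet{GW} under a different requirement, the preservation of stochastic independence. \citet[Thm.~3.1]{EGLST} showed that, for $m=3$, \med{} is Pareto optimal for odd $n$ but not for even $n\ge4$. They also observed that their proof of (B) rules out anonymous Pareto optimal coordinate-wise rules when $m\ge4$.

Distance from the average is a standard benchmark for strategyproof rules \citep{CCP,FS}. Stability results are known for Arrow's theorem \citep{Mos} and for Harsanyi's aggregation theorem \citep{Nas}. Our stability proof uses the halving argument of \citet{Hy} and, for non-anonymous rules, a theorem of \citet{KR} on nearly additive set functions. \citet{BK} previously used that theorem to obtain dimension-free affine approximations on cubes.

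\section{Preliminaries}

The model and the exact axioms are those of \citet{EGLST}.

\subsection{Model}

There are agents $N=[n]=\{1,\dots,n\}$, where $n\ge2$, and candidates $c_1,\dots,c_m$. Let $\Delta^m$ be the probability simplex in $\mathbb R^m$. An \emph{instance} $\I$ specifies a score vector $s_i\in\Delta^m$ for each agent $i$, whose disutility for an outcome $z\in\Delta^m$ is $d_i(z)=\|s_i-z\|_1$. A \emph{rule} $F$ maps instances to outcomes. Both $n$ and $m$ are fixed unless stated otherwise.

We usually describe an instance by its \emph{columns} $x^j=(s_{1,j},\dots,s_{n,j})$, and we identify a real number with the corresponding constant vector. Thus $\sum_j x^j=1$. An instance is \emph{regular} if all its columns lie in $[0,1)^n$. Regular instances are dense among all instances. We write $\one_A$ for the indicator vector of $A\subseteq N$, $e_i$ for $\one_{\{i\}}$, and $\bar x$ for the mean of the entries of $x$.

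\subsection{Aggregation Rules}

\begin{definition}[Coordinate-wise rule]
A rule $F$ is \emph{coordinate-wise} with functions $f_1,\dots,f_m\colon[0,1]^n\to\mathbb R_{\ge0}$ if
\[
F(\I)_j=\frac{f_j(x^j)}{Z(\I)},\qquad\text{where } Z(\I)=\sum_{k\in[m]} f_k(x^k).
\]
When $Z(\I)=0$, the outcome is uniform. If all $f_j$ equal $f$, we say that $f$ \emph{generates} $F$.
\end{definition}

\emph{Rescaling} all $f_j$ by a common positive factor does not change $F$. For $w\in\Delta^n$, the \emph{weighted average} $\avg^w$ is generated by $x\mapsto w\cdot x$. Uniform weights give \avg{}, and $w=e_i$ gives a \emph{dictatorship}. The median generates \med{}.

\begin{definition}[Center]
Let $D=\{x\in\mathbb R^n:\max x-\min x<1\}$. A \emph{center} is a function $\varphi\colon D\to\mathbb R$ such that, for all $x\in D$ and $t\in\mathbb R$,
\[
\varphi(x+t)=\varphi(x)+t,\qquad \varphi(-x)=-\varphi(x),\qquad \min x\le\varphi(x)\le\max x.
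\]
\end{definition}

A \emph{strong simple game} is a family $\W$ of subsets of $N$ that is closed under supersets and contains exactly one of $S$ and $N\setminus S$ for each $S$. Any two of its members intersect. Its median is
\[
\md_\W(x)=\max\{t:\{i:x_i\ge t\}\in\W\}.
\]
This is the unique $t$ for which both $\{i:x_i\ge t\}$ and $\{i:x_i\le t\}$ belong to $\W$, so $\md_\W$ is a center.

Agent $i$ is an \emph{apex} of $\W$ if $\{i\}\notin\W$ and $\{i,k\}\in\W$ for every $k\ne i$. In that case, $\md_\W(x)$ is the point of $[\min_{k\ne i}x_k,\max_{k\ne i}x_k]$ nearest to $x_i$. For $n\ge4$ there is at most one apex, since two would give disjoint members of $\W$. For $n=3$, a game with two apexes is simple majority.

\begin{definition}[Tethered median]
Let $n\ge3$, let $\W$ be a strong simple game, and let $\rho\in(0,1]^n$. Suppose that $\rho_i+\rho_k\ge1$ for all $i\ne k$, and that $\rho_i=1$ unless $i$ is an apex. For $x$ with $\max x-\min x\le1$, the \emph{tethered median} is
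\[
\varphi(x)=\begin{cases}
x_i-\rho_i&\text{if }x_i-\rho_i>\max_{k\ne i}x_k\quad(\text{agent $i$ is \emph{high}}),\\
x_i+\rho_i&\text{if }x_i+\rho_i<\min_{k\ne i}x_k\quad(\text{agent $i$ is \emph{low}}),\\
\md_\W(x)&\text{if no agent is high or low.}
\end{cases}
\]
\end{definition}

The cases are mutually exclusive: if $i$ were high and $k$ low, comparing both with a third agent would give $x_i-x_k>\rho_i+\rho_k\ge1$. The restriction of $\varphi$ to $D$ is a center.

\begin{example}
Let $n=m=3$, $s_1=(1,0,0)$, and $s_2=s_3=(0,1,0)$. Then \med{} returns $(0,1,0)$. Under simple majority with $\rho=(\frac23,\frac23,\frac23)$, agent 1 is high in the first column and low in the second, so the outcome is $(\frac13,\frac23,0)$.
\end{example}

\subsection{Axioms}

A rule is \emph{anonymous} if permuting the agents never changes the outcome, and \emph{continuous} if it is continuous as a map. It is \emph{Pareto optimal} if no other outcome ever lowers some agent's disutility without raising that of another. It satisfies \emph{score-representation} if $F(\I)_j\ge\gamma k/n$ whenever $k$ agents give $c_j$ a score of at least $\gamma$. We state the remaining axioms with a tolerance.

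\begin{definition}[Approximate axioms]
Let $\eps,\eta\ge0$ and $\lambda\ge1$. A rule $F$ is
\begin{itemize}[itemsep=0pt]
\item \emph{$\eps$-independent} if $|F(\I)_j-F(\I')_j|\le\eps$ whenever $\I$ and $\I'$ have the same $j$-th column;
\item \emph{$\lambda$-score-unanimous} if $\gamma/\lambda\le F(\I)_j\le\lambda\gamma$ whenever $x^j$ is the constant $\gamma$;
\item \emph{$\eta$-loser-unanimous} if the candidates with zero columns always receive at most $\eta$ in total.
\end{itemize}
\emph{Independence} and \emph{score-unanimity} are the cases $\eps=0$ and $\lambda=1$.
\end{definition}

Every $\lambda$-score-unanimous rule is $0$-loser-unanimous. Every Pareto optimal outcome $z$ is \emph{range-respecting}, meaning that $\min x^j\le z_j\le\max x^j$ for all $j$ \citep[Prop.~2.9]{EGLST}. In particular, Pareto optimality implies score-unanimity. The following observation will be used repeatedly.

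\begin{lemma}\label{lem:Z}
Let $m\ge3$, and let $F$ be coordinate-wise and $\lambda$-score-unanimous. Then $Z(\I)>0$ whenever $\I$ has a zero column, and $f_j(0)=0$ for all $j$. For $\gamma\in(0,1)$, the ratio $r_j(\gamma)=f_j(\gamma)/\gamma$ is positive, and
\[
r_j(\gamma)/\lambda\le Z(\I)\le\lambda r_j(\gamma)\qquad\text{whenever }x^j=\gamma.
\]
\end{lemma}

\begin{proof}
A zero column receives $0$ rather than $1/m$, which gives the first two assertions. An instance with $x^j=\gamma$ and a zero column then shows that $f_j(\gamma)>0$. Hence every instance with $x^j=\gamma$ has $Z(\I)>0$ and $F(\I)_j=\gamma r_j(\gamma)/Z(\I)$.
\end{proof}

\section{Score-Unanimous Rules}\label{sec:exact}

For $m=2$, either column determines the instance. Every rule is then coordinate-wise, and score-unanimity only concerns instances in which all proposals coincide. We now settle all other values of $m$. The idea of using a constant column to control $Z$ comes from the proof of (B).

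\begin{theorem}\label{thm:exact}
Let $m\ge3$, and let $F$ be coordinate-wise with functions $f_1,\dots,f_m$.
\begin{enumerate}
\item $F$ is score-unanimous if and only if (i) $Z>0$ on all instances with a zero column, and (ii) after rescaling, all $f_j$ agree on $[0,1)^n$ with one center $\varphi$, which for $m\ge4$ has the form $\varphi(x)=w\cdot x$ with $w\in\Delta^n$.
\item If $F$ satisfies score-unanimity and score-representation, it agrees with \avg{} on regular instances. Hence \avg{} is the only continuous coordinate-wise rule with these two properties.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Claim 1}: Assume (i) and (ii). Zero columns receive $0$, and so a column equal to $1$ receives $1$. An instance with a constant column $\gamma\in(0,1)$ is regular and has $Z=1$. For $m\ge4$ this follows from linearity, and for $m=3$ from $\varphi(x)+\varphi(1-\gamma-x)=1-\gamma$. The column therefore receives $\gamma$. We prove the converse in three steps.

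\emph{Step 1}: By Lemma~\ref{lem:Z}, $r_j(\gamma)=r_k(\delta)$ whenever $j\ne k$ and $\gamma+\delta<1$, since the two columns fit in one instance. Any two ratios can be compared in this way with a common $r_\ell(\delta)$, where $c_\ell$ is a further candidate and $\delta$ is small. So all ratios are equal, and we rescale them to $1$. Now $f_j(\gamma)=\gamma$ for $\gamma\in[0,1)$, and $Z=1$ on every instance with a constant column in $(0,1)$.

\emph{Step 2}: Let $x\in[0,1)^n$ and $\max x<c<1$. The instance with columns $x$, $c-x$, $1-c$, and otherwise zeros gives
\begin{equation}\label{eq:two}
f_j(x)+f_k(c-x)=c\qquad(j\ne k).
\end{equation}
Comparing two indices with a third, we see that all $f_j$ agree on $[0,1)^n$. Call this function $f$. If $t>0$ and $\max x+t<c<1$, two applications of \eqref{eq:two} give
\[
f(x+t)=c-f(c-t-x)=f(x)+t.
\]
Thus $\varphi(x)=f(x-\min x)+\min x$ extends $f$ to $D$ and commutes with translations. It is odd by \eqref{eq:two}. Since $f\ge0$, we have $\varphi(x)\ge\min x$, and oddness gives $\varphi(x)\le\max x$.

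\emph{Step 3}: Let $m\ge4$, $x,y\ge0$, and $\max(x+y)<c<1$. The columns $x$, $y$, $c-x-y$, $1-c$ give $f(x)+f(y)=c-f(c-x-y)=f(x+y)$. Each map $t\mapsto f(te_i)$ is additive and nonnegative on $[0,1)$, hence monotone and linear. Therefore $f(x)=w\cdot x$ with $w\ge0$, and $f(\gamma)=\gamma$ gives $w\in\Delta^n$.

\medskip\noindent\textbf{Claim 2}: For $t\in(0,1)$, consider the columns $te_i$, $t-te_i$, $1-t$, padded with zeros. Here $Z=1$, so score-representation gives $\varphi(te_i)\ge t/n$ and $t-\varphi(te_i)\ge t(n-1)/n$. Thus $\varphi(te_i)=t/n$.

Next, let $x,x+te_i\in(0,1)^n$, and consider the columns $x$, $te_i$, $1-x-te_i$. The second candidate receives $t/(nZ)$ and is entitled to $t/n$. Hence
\[
1\ge Z=1+\varphi(x)+t/n-\varphi(x+te_i).
\]
Starting from the constant vector $\min x$ and raising one entry at a time, we obtain $\varphi(x)\ge\bar x$ on $(0,1)^n$. Applying this to $1-x$ gives equality, which extends to $D$ by translation. The last assertion follows from the density of regular instances and the fact that \avg{} has all the stated properties.
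\end{proof}

\begin{remark}\label{rem:center}
Every $\varphi$ permitted by (ii) occurs: setting $f_j=1$ outside $[0,1)^n$ ensures (i). If $F$ is anonymous, then $\varphi$ is symmetric, because $\varphi(x)$ is the share of the column $x$ in the instance of Step~2. Thus Claim~1 contains (B).
\end{remark}

\begin{remark}
For $m=3$, the midrange $(\max x+\min x)/2$ generates a continuous, anonymous, score-unanimous rule, which differs from \avg{} when $n\ge3$. This confirms that (B) needs four candidates. \citet{EGLST} use \med{} for this purpose, but \med{} can be discontinuous: on the proposals $(1-t,t,0)$, $(0,1,0)$, $(0,0,1)$, it returns $(0,1,0)$ for $t>0$ and the uniform outcome for $t=0$.
\end{remark}

\section{Pareto Optimal Rules}\label{sec:po}

By Theorem~\ref{thm:exact}, every Pareto optimal coordinate-wise rule has a center. We now determine which centers occur. We take $n\ge3$, since for two agents Pareto optimality reduces to range-respect \citep[Prop.~2.9]{EGLST}.

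\begin{theorem}\label{thm:po}
Let $n\ge3$.
\begin{enumerate}
\item For $m=3$, the center of every Pareto optimal coordinate-wise rule is a tethered median.
\item For $m=3$, every tethered median generates a Pareto optimal rule.
\item For $m\ge4$, every Pareto optimal coordinate-wise rule is a dictatorship on regular instances.
\end{enumerate}
\end{theorem}

\begin{proof}
We will use the following test for an outcome $z$.
\begin{enumerate}[label=(T)]
\item If the sets $\{i:s_{i,j}>z_j\}$ and $\{i:s_{i,k}<z_k\}$ cover $N$ and intersect, then $z$ is not Pareto optimal.
\end{enumerate}
Indeed, a small transfer from $c_k$ to $c_j$ hurts nobody and benefits the agents in both sets.

\medskip\noindent\textbf{Claim 1}: Let $\varphi$ be the center. Given $x\in(0,1)^n$ and $0<p<1-\max x$, consider the instance with columns
\begin{equation}\label{eq:J}
x,\qquad p+u,\qquad 1-p-x-u,
\end{equation}
where $u\in\mathbb R^n$ is small enough that all scores are positive. Its outcome $z$ satisfies
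\begin{equation}\label{eq:z2}
z_2=\frac{p+\varphi(u)}{Z},\qquad Z=1+\varphi(x)+\varphi(u)-\varphi(x+u)>0.
\end{equation}
Note that $Z$ does not depend on $p$, and that every point of $D$ is a translate of a point of $(0,1)^n$.

\emph{Step 1: $\varphi$ is continuous.} As $u\to0$, we have $\varphi(u)\to0$, and range-respect gives $z_2\to p$. By \eqref{eq:z2}, $Z\to1$ and $\varphi(x+u)\to\varphi(x)$. It also follows that $z\to(\varphi(x),p,1-p-\varphi(x))$.

\emph{Step 2: Local behavior where $\varphi$ equals no report.} Let $G$ be the open set of all $x\in D$ with $\varphi(x)\notin\{x_1,\dots,x_n\}$. Each $x\in G$ partitions $N$ into nonempty sets $A=\{i:x_i>\varphi(x)\}$ and $B=\{i:x_i<\varphi(x)\}$, and this partition is locally constant. Translate $x$ into $(0,1)^n$. By Step~1, for small $u$ the instance \eqref{eq:J} satisfies
\[
A=\{i:s_{i,1}>z_1\}=\{i:s_{i,3}<z_3\},\qquad B=\{i:s_{i,1}<z_1\}=\{i:s_{i,3}>z_3\}.
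\]
A proper superset of one part intersects the other part and covers $N$ together with it. So (T) implies that
\begin{equation}\label{eq:PQ}
\text{neither }\{i:s_{i,2}>z_2\}\text{ nor }\{i:s_{i,2}<z_2\}\text{ properly contains $A$ or $B$.}
\end{equation}

Suppose that agent $i$ is not alone in her part, and take $u=te_i$ with $|t|$ small. The set $N\setminus\{i\}$ properly contains the other part, and all its members give $c_2$ the score $p$. Hence \eqref{eq:PQ} forces $z_2=p$, that is, $\varphi(u)=p(Z-1)$. Using two different values of $p$, we get $\varphi(u)=0$ and $Z=1$. Therefore $\varphi(x+te_i)=\varphi(x)$.

Thus $\partial\varphi/\partial x_i=0$ at every point of $G$ with partition $(A,B)$. On a small box around $x$, the function $\varphi$ consequently depends only on agents who are alone in their parts. There is at most one such agent because $n\ge3$, and at least one because $\varphi$ commutes with translations. For this agent $i$, translation shows that $x_i-\varphi(x)$ is locally constant.

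\emph{Step 3: The radii.} Suppose that $A=\{i\}$ at some $x\in G$, and put $\rho_i=x_i-\varphi(x)\in(0,1)$. Consider the convex set
\[
H_i=\{y\in D:y_i-\rho_i>\max\nolimits_{k\ne i}y_k\}.
\]
The subset on which $\varphi(y)=y_i-\rho_i$ contains $x$, is relatively closed by Step~1, and is open by Step~2. It is therefore all of $H_i$. The sets $H_i$ for any two radii below $1$ intersect, so $\rho_i$ does not depend on $x$. If $A=\{i\}$ never occurs, put $\rho_i=1$, so that $H_i=\emptyset$.

By oddness, $G$ is the union of the sets $H_i$ and $-H_i$, and $\varphi(y)=y_i+\rho_i$ on $-H_i$. Suppose that $\rho_i+\rho_k<1$ for some $i\ne k$. For small $t>0$, the vector $(\rho_i+t)e_i-(\rho_k+t)e_k$ lies in both $H_i$ and $-H_k$, so $\varphi$ takes both values $t$ and $-t$ there. This contradiction shows that $\rho_i+\rho_k\ge1$.

\emph{Step 4: The game.} This step is a standard argument for piecewise linear functions \citep[cf.][]{Ov}. For an ordering $\sigma$ of $N$, let $C_\sigma=\{x\in\mathbb R^n:x_{\sigma(1)}\ge\dots\ge x_{\sigma(n)}\}$. Within $C_\sigma$, the set $K=D\setminus G$ is described by
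\[
x_{\sigma(1)}-x_{\sigma(2)}\le\rho_{\sigma(1)},\qquad x_{\sigma(n-1)}-x_{\sigma(n)}\le\rho_{\sigma(n)},\qquad x_{\sigma(1)}-x_{\sigma(n)}<1.
\]
The points with distinct entries form a dense convex subset of $K\cap C_\sigma$, and at each of them $\varphi$ equals exactly one entry. By continuity, there is an agent $i(\sigma)$ with $\varphi(x)=x_{i(\sigma)}$ throughout $K\cap C_\sigma$.

The set $K$ contains a neighborhood of $0$. Hence $\psi(x)=\lim_{t\downarrow0}\varphi(tx)/t$ is defined on $\mathbb R^n$, equals $x_{i(\sigma)}$ on $C_\sigma$, and agrees with $\varphi$ on $K$. Being continuous and piecewise equal to a coordinate, $\psi$ is monotone. Moreover, $\psi(\one_S)\in\{0,1\}$ and $\psi(\one_S)+\psi(\one_{N\setminus S})=1$. So $\W=\{S:\psi(\one_S)=1\}$ is a strong simple game. If $x\in C_\sigma$, then the indicator of $\{i:x_i\ge t\}$ also lies in $C_\sigma$. This set therefore belongs to $\W$ exactly when $\psi(x)\ge t$, which proves that $\psi=\md_\W$.

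\emph{Step 5: If $\rho_i<1$, then $i$ is an apex.} The point $\rho_ie_i$ lies in $K$ and in the closure of $H_i$. Thus $\psi(\rho_ie_i)=0$ and $\{i\}\notin\W$. Suppose that $\{i,k\}\notin\W$ for some $k\ne i$. In \eqref{eq:J}, take $x\in H_i$ and $u=t\one_{\{i,k\}}$ with $t>0$ small. Then $\varphi(u)=0$ and $\varphi(x+u)=\varphi(x)+t$, so $z_2=p/(1-t)<p+t$. Both $i$ and $k$ give $c_2$ more than $z_2$, whereas $A=\{i\}$. This contradicts \eqref{eq:PQ} and proves Claim~1.

\medskip\noindent\textbf{Claim 2}: We prove a more symmetric statement. Let $s_1,\dots,s_n$ lie in the plane $\Pi=\{z\in\mathbb R^3:z_1+z_2+z_3=1\}$, with $\max x^j-\min x^j\le1$ for all $j$. Put $y_j=\varphi(x^j)$ and $Z=y_1+y_2+y_3$. We show that a point $z\in\Pi$ with $z\ge y$ or $z\le y$ is not Pareto dominated in $\Pi$. The outcome of the rule is such a point, even when $Z=0$.

Note that $z\ge y$ if $Z\le1$, that $z\le y$ if $Z\ge1$, and that $|z_j-y_j|\le|Z-1|$. The reflection $s\mapsto\frac23-s$ preserves the statement and exchanges high with low. Put $\mu_j=\md_\W(x^j)$. Each of the following conditions suffices.
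\begin{enumerate}[label=(\alph*)]
\item $z\ge\mu$ or $z\le\mu$.
\item For some $i$, the point $z$ lies between $s_i$ and $s_k$ in each coordinate, for every $k\ne i$.
\end{enumerate}
For (a), we adapt the argument of \citet{EGLST} for \med{}. By reflection, assume $z\ge\mu$. Members of $\W$ intersect, so for each $j$ some agent $h$ has $s_{h,\ell}\le\mu_\ell\le z_\ell$ for both $\ell\ne j$. Then $d_h(z')\ge2(s_{h,j}-z'_j)$ for $z'\in\Pi$, with equality at $z'=z$. A point $z'$ that hurts nobody thus satisfies $z'\ge z$, and so $z'=z$. Under (b), $z$ minimizes $d_i+d_k$ for every $k\ne i$, so a point that hurts nobody also benefits nobody.

Call an agent \emph{active} if she is high or low in some column. Active agents are apexes. If there are none, then $y=\mu$ and (a) applies.

\underline{Case 1}: Only agent $i$ is active. Put $u=y-s_i$, so that $Z-1=u_1+u_2+u_3$. Since $i$ is an apex, $|u_j|\le\rho_i$, and $y_j$ lies between $s_{i,j}$ and $s_{k,j}$ for all $j$ and all $k\ne i$. We may assume that $i$ is high in column 1, so $u_1=-\rho_i$.

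If $Z>1$, then $0<Z-1\le\min(u_2,u_3)$. Hence $s_{i,j}\le z_j\le y_j\le s_{k,j}$ for $j=2,3$ and $k\ne i$. As coordinates sum to $1$, we get $s_{k,1}\le z_1\le s_{i,1}$, and (b) holds.

If $Z=1$, then $z=y$ and (b) holds. If $Z<1$ and $y\ge\mu$, then (a) holds. In the remaining case, $Z<1$ and $i$ is low in some column, say column 3. Then $u_3=\rho_i$, so $0<1-Z=-u_2\le-u_1$. Hence $s_{k,j}\le y_j\le z_j\le s_{i,j}$ for $j=1,2$ and $k\ne i$, and (b) follows as before.

\underline{Case 2}: At least two agents are active. Then $n=3$ and $\W$ is simple majority. If $i$ were high in one column and $k\ne i$ low in another, two entries of $s_i-s_k$ would exceed $\rho_i$ and $\rho_k$, respectively. The third would be below $-1$, which is impossible. So high and low do not both occur, and by reflection we may assume that nobody is low. Then $y\ge\mu$, and (a) holds if $Z\le1$.

Let $Z>1$. Whenever distinct agents $i,k$ are high in columns $j,j'$, and $\ell$ is the remaining column, we have
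\[
y_j+y_{j'}+s_{i,\ell}=1+(s_{k,j'}-s_{i,j'})-\rho_i-\rho_k\le1.
\]
The same bound holds with $s_{k,\ell}$ in place of $s_{i,\ell}$, so
\begin{equation}\label{eq:three}
y_\ell>1-y_j-y_{j'}\ge\max(s_{i,\ell},s_{k,\ell})\ge\mu_\ell.
\end{equation}
It follows that the third agent is high in column $\ell$. Consequently, \eqref{eq:three} applies to all three choices of $\ell$. Since $z\le y$, we obtain $z_\ell\ge1-y_j-y_{j'}\ge\mu_\ell$ for each $\ell$, and (a) holds.

\medskip\noindent\textbf{Claim 3}: By Theorem~\ref{thm:exact}, the rule equals some $\avg^w$ on regular instances. Padding with zero columns shows that $\avg^w$ is Pareto optimal on regular instances with three candidates. The proof of Claim~1 uses only such instances, so $x\mapsto w\cdot x$ is a tethered median. Evaluating it at $te_i$ for small $t>0$ gives $w_i\in\{0,1\}$.
\end{proof}

\begin{corollary}
Let $m=3$. For even $n\ge4$, no coordinate-wise rule is anonymous and Pareto optimal. For odd $n\ge5$, every such rule equals \med{} on regular instances. For $n=3$, the centers of such rules are exactly the tethered medians of simple majority with $\rho_1=\rho_2=\rho_3\in[\frac12,1]$.
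\end{corollary}

\begin{proof}
The center is symmetric by Remark~\ref{rem:center}, and it determines $\W$ and $\rho$. A symmetric strong simple game exists only for odd $n$, where it is simple majority. This game has an apex only if $n=3$.
\end{proof}

\section{Robust Characterizations of the Average Rule}\label{sec:robust}

We now allow the axioms in (A) and (B) to fail slightly. The point of the next theorem is that the errors accumulate neither over agents nor over candidates.

\begin{theorem}\label{thm:robust}
Let $n\ge2$.
\begin{enumerate}
\item Let $m\ge3$, and let $F$ be $\eps$-independent and $\eta$-loser-unanimous. There is $w\in\Delta^n$ such that, for all $\I$,
\[
\|F(\I)-\avg^w(\I)\|_\infty\le284\eps+189\eta.
\]
If $F$ is anonymous, then $\|F(\I)-\avg(\I)\|_\infty\le14\eps+9\eta$.
\item Let $m\ge4$, and let $F$ be coordinate-wise and $\lambda$-score-unanimous. There is $w\in\Delta^n$ such that
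\[
\|F(\I)-\avg^w(\I)\|_1\le1140(\lambda^2-1)
\]
for all $\I$ with positive scores, and for all $\I$ if $F$ is continuous. If $F$ is anonymous, then $\|F(\I)-\avg(\I)\|_1\le60(\lambda^2-1)$ on the same instances.
\item Let $f\colon[0,1]^n\to\mathbb R_{\ge0}$ be continuous, and suppose that the rule $F$ it generates is $\lambda$-score-unanimous for every $m$. There is $w\in\Delta^n$ such that, for all $m$ and all $\I$,
\[
\|F(\I)-\avg^w(\I)\|_1\le2(1-\lambda^{-2}).
\]
If $f$ is symmetric, $w$ can be taken uniform.
\end{enumerate}
\end{theorem}

The non-anonymous parts of Claims 1 and 2 use the following result. Its constant has since been reduced \citep{HK}, and any such reduction improves ours.

\begin{theorem}[\citealp{KR}]\label{thm:KR}
Let $\nu\colon2^N\to\mathbb R$ satisfy $\nu(\emptyset)=0$ and $|\nu(A\cup B)-\nu(A)-\nu(B)|\le\tau$ for all disjoint $A,B$. Then there is $a\in\mathbb R^n$ with $|\nu(A)-a\cdot\one_A|\le45\tau$ for all $A\subseteq N$.
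\end{theorem}

\begin{lemma}\label{lem:stable}
Let $m\ge3$, and let $g_1,\dots,g_m\colon[0,1]^n\to\mathbb R_{\ge0}$ vanish at $0$. Suppose that
\[
|g_j(x)+g_k(y)+g_\ell(u)-1|\le\theta
\]
whenever $j,k,\ell$ are distinct and $x+y+u=1$. Then there is $w\in\Delta^n$ with $|g_j(x)-w\cdot x|\le L\theta$ for all $j$ and $x$, where $L=189$. If all $g_j$ are symmetric, this holds with uniform $w$ and $L=9$.
\end{lemma}

\begin{proof}
Let $g=\frac1m\sum_j g_j$. Comparing the triples $(x,0,1-x)$ and $(0,x,1-x)$ gives $|g_j-g_k|\le2\theta$, and so $|g_j-g|\le2\theta$. Averaging the hypothesis over all ordered triples of distinct indices gives
\begin{equation}\label{eq:g}
|g(x)+g(y)+g(u)-1|\le\theta\qquad(x+y+u=1).
\end{equation}
In particular, $0\le g\le1+\theta$ and $g(1)\ge1-\theta$. For $w\in\Delta^n$, put
\[
E(x)=g(x)-w\cdot x,\qquad M=\sup_x|E(x)|<\infty,\qquad M_0=\max_A|E(\one_A)|.
\]

\emph{Step 1: Reduction to indicator vectors.} By \eqref{eq:g}, $|E(x)+E(y)+E(u)|\le\theta$ whenever $x+y+u=1$. The triple $(y,y,1-2y)$ therefore gives
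\begin{equation}\label{eq:half}
2|E(y)|\le\theta+|E(1-2y)|\qquad(y\in[0,\tfrac12]^n).
\end{equation}
Given $x\in[0,1]^n$, let $A=\{i:x_i\le\frac12\}$ and $y=1-x-\frac12\one_A\in[0,\frac12]^n$. Applying \eqref{eq:half} to $\frac12\one_A$ and to $y$, we obtain
\[
|E(x)|\le\theta+\frac{\theta+M_0}2+\frac{\theta+M}2.
\]
Hence $M\le M_0+4\theta$, and $|g_j(x)-w\cdot x|\le M_0+6\theta$.

\emph{Step 2: The symmetric case.} Take $w$ uniform. If $|A|\le n/2$, choose a set $A'$ of the same size disjoint from $A$. Since $E(\one_A)=E(\one_{A'})$, the triple $(\one_A,\one_{A'},1-\one_{A\cup A'})$ gives $|E(\one_A)|\le(\theta+M_0)/2$. If $|A|>n/2$, then
\[
|E(\one_A)|\le\theta+|E(\one_{N\setminus A})|\le\theta+(\theta+M_0)/2.
\]
Thus $M_0\le3\theta$.

\emph{Step 3: The general case.} Put $\nu(A)=g(\one_A)$. For disjoint $A,B$, compare \eqref{eq:g} for the triples beginning with $(\one_A,\one_B)$ and $(\one_{A\cup B},0)$. This shows that Theorem~\ref{thm:KR} applies with $\tau=2\theta$. Let $a$ be the resulting vector, $a^+$ its positive part, and $P=\{i:a_i>0\}$. Since $\nu\ge0$, we have $\nu(A\cap P)\le\nu(A)+2\theta$. Therefore
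\[
\nu(A)-90\theta\le a\cdot\one_A\le a^+\cdot\one_A\le\nu(A\cap P)+90\theta\le\nu(A)+92\theta.
\]
Taking $A=N$ and using $\nu(N)\ge1-\theta$ and $\nu(P)\le1+\theta$, we get $|\sum_i a_i^+-1|\le91\theta$. So some $w\in\Delta^n$ has $\|w-a^+\|_1\le91\theta$. For this $w$, we have $M_0\le183\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
\textbf{Claim 1}: Put $g_j(0)=0$. For $x\ne0$, let $g_j(x)$ be the midpoint of the infimum and supremum of $F(\I)_j$ over instances with $x^j=x$. Then $|F(\I)_j-g_j(x^j)|\le\eps/2$ for every nonzero column. The nonzero columns of an instance jointly receive between $1-\eta$ and $1$. Hence Lemma~\ref{lem:stable} applies with $\theta=\frac32\eps+\eta$, and the $g_j$ are symmetric if $F$ is anonymous. The error is at most $L\theta+\eps/2$ for a nonzero column and at most $\eta$ for a zero column. This gives both bounds.

\medskip\noindent\textbf{Claim 2}: Fix $\delta\in(0,\frac12)$, and put $c=1-\delta$ and $\theta=\lambda^2-1+\lambda\delta$.

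\emph{Step 1: Approximating each function.} Two columns equal to $\delta$ fit in one instance, so Lemma~\ref{lem:Z} gives $r_j(\delta)\le\lambda^2r_k(\delta)$ for all $j,k$. Rescale so that all $r_j(\delta)$ lie in $[\lambda^{-1},\lambda]$. Then $Z\in[\lambda^{-2},\lambda^2]$ on every instance with a column equal to $\delta$. Removing that column's contribution, which is at most $\lambda\delta$, and using $\lambda^{-2}\ge2-\lambda^2$, we obtain
\begin{equation}\label{eq:T}
\Big|\sum_{j\in T}f_j(x^j)-1\Big|\le\theta\qquad\text{whenever }|T|\le m-1\text{ and }\sum_{j\in T}x^j=c.
\end{equation}
As $m\ge4$, Lemma~\ref{lem:stable} applies to $g_j(x)=f_j(cx)$. Let $w=w(\delta)$ be the weights it provides.

If $F$ is anonymous, the $g_j$ are symmetric. To see this, permute the agents in an instance with $x^j=cx$ and $x^k=\delta$. The positive share $f_k(\delta)/Z$ is unchanged, so $Z$ is unchanged, and hence so is $f_j(x^j)=Z\cdot F(\I)_j$.

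\emph{Step 2: Summing over candidates.} Let $\I$ have all scores at least $\delta$, and put $b_j=cf_j(x^j)-w\cdot x^j$. Take $S\subseteq[m]$ with $|S|\le m-2$, and let $x^S=\sum_{j\in S}x^j\le c$. Apply \eqref{eq:T} to the columns in $S$ together with the column $c-x^S$, placed at some $k\notin S$. Since $f_k(c-x^S)$ is within $L\theta$ of $1-w\cdot x^S/c$, we get
\[
\Big|\sum_{j\in S}b_j\Big|\le(L+1)\theta.
\]
Split $[m]$ according to whether $b_j\ge0$. At most one of the two parts has more than $m-2$ elements, and that part can be cut into two sets of size at most $m-2$. Thus $\|b\|_1\le3(L+1)\theta$.

The vector $y=(cf_j(x^j))_{j}$ equals $\|y\|_1F(\I)$, also when $Z=0$. Hence $\|F(\I)-y\|_1=|1-\|y\|_1|\le\|b\|_1$, and
\[
\|F(\I)-\avg^w(\I)\|_1\le2\|b\|_1\le6(L+1)\theta.
\]

\emph{Step 3: Passing to the limit.} Let $\delta\to0$ along a sequence for which $w(\delta)$ converges. The limit satisfies the claimed bound on every instance with positive scores. These instances are dense, which gives the assertion for continuous $F$.

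\medskip\noindent\textbf{Claim 3}: Write $\Lambda=\lambda^2$. Take two instances $\I,\I'$, possibly with different numbers of candidates. Multiply their columns by $1-\delta$ and append a column $\delta$ to each. By Lemma~\ref{lem:Z}, both new values of $Z$ are within a factor $\lambda$ of $f(\delta)/\delta$. Letting $\delta\to0$ gives $Z(\I)\le\Lambda Z(\I')$. As $Z$ is not identically zero, we can rescale $f$ so that $1\le Z\le\Lambda$ on all instances.

For $k\ge1$, put $v^k_i=kf(e_i/k)$. The instance with $k$ copies of each column $e_i/k$ shows that $\sum_i v^k_i\in[1,\Lambda]$. Along a subsequence, $v^k$ converges to some $v\ge0$ with $V=\sum_i v_i\in[1,\Lambda]$. Let $w=v/V$, which is uniform if $f$ is symmetric.

Fix an instance and a set $S\subseteq[m]$, and put
\[
x^S=\sum_{j\in S}x^j,\qquad a=w\cdot x^S,\qquad p=\sum_{j\in S}f(x^j),\qquad q=\sum_{j\notin S}f(x^j).
\]
Complete the columns in $S$ to an instance by adding $\lfloor k(1-x^S_i)\rfloor$ copies of $e_i/k$ for each $i$, and one remainder column. The remainder tends to $0$, and so does its value under $f$. In the limit, $p+V(1-a)\le\Lambda$. The same construction for the complement of $S$ gives $q+Va\ge1$.

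If $a\ge1/V$, then $p/(p+q)-a\le1-1/\Lambda$. Otherwise,
\[
\frac p{p+q}-a\le\frac{\Lambda-V+Va}{\Lambda-V+1}-a.
\]
The right-hand side is affine in $a$. Its values at $a=0$ and $a=1/V$ are $1-1/(\Lambda-V+1)$ and $1-1/V$, and both are at most $1-1/\Lambda$. So the total share of $S$ under $F$ exceeds its share under $\avg^w$ by at most $1-1/\Lambda$. The $\ell_1$ distance is twice the largest such excess.
\end{proof}

We next examine how far Theorem~\ref{thm:robust} could be improved. Define the \emph{deviation} of a rule $F$ as $\inf_w\sup_\I\|F(\I)-\avg^w(\I)\|_1$.

\begin{proposition}\label{prop:lower}
All rules in the following statements can be chosen anonymous.
\begin{enumerate}
\item For $\eps\in[0,1]$, $n\ge2$, and $m\ge3$, some score-unanimous $\eps$-independent rule differs from every weighted average by at least $\eps/4$ in some share.
\item Among the rules in Claim 3 of Theorem~\ref{thm:robust}, the supremum of the deviation is at least $2(1-\lambda^{-2})(1-1/n)$. Hence the bound in that claim is the best one valid for all $n$.
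\item Fix $m\ge4$ and $1<\lambda^2<m-1$. For large $n$, some continuous, coordinate-wise, $\lambda$-score-unanimous rule has deviation greater than $2(1-\lambda^{-2})$.
\item Continuous coordinate-wise rules can violate score-unanimity by an arbitrarily small additive amount and still have deviation at least $2(1-1/n)-o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Claim 1}: Let \util{} be the utilitarian rule, which minimizes total disutility and is anonymous and score-unanimous \citep{EGLST}. The rule $(1-\eps)\avg+\eps\util$ has the required properties. Given $w$, let the $k=\lfloor n/2\rfloor+1$ agents of smallest weight give everything to $c_1$, and the others everything to $c_2$. Our rule gives $c_1$ the share $(1-\eps)k/n+\eps$, whereas $\avg^w$ gives at most $k/n$. The difference is at least $\eps(1-k/n)\ge\eps/4$.

\medskip\noindent\textbf{Claim 2}: For $t\in(0,\frac1{10})$, let
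\[
O=\{x\in[0,1]^n:\max x>1-2t,\ 2t<\min x<4t\}.
\]
Let $\xi^i\in O$ have entry $1-t$ for agent $i$ and $3t$ for all others. Choose a continuous symmetric function $\beta\colon[0,1]^n\to[0,1]$ that vanishes outside $O$ and equals $1$ at each $\xi^i$. Put
\[
f(x)=\bar x+(\lambda-1)\min x+(\lambda-1)(\lambda+1-6t)\beta(x).
\]
If one column of an instance lies in $O$, the minima of the other columns sum to less than $2t$. In that case no other column lies in $O$, and all the minima sum to less than $6t$. It follows that $1\le Z\le\lambda^2$ on every instance. Since $f(\gamma)=\lambda\gamma$, the generated rule is $\lambda$-score-unanimous for every $m$.

Given $w$, choose $i$ with $w_i\le1/n$, and take the columns $\xi^i$ and $1-\xi^i$, padded with zeros. Under $\avg^w$, the first candidate receives at most $1/n+3t$. Under our rule, its share tends, as $t\to0$, to
\[
\frac{1/n+\lambda^2-1}{\lambda^2}=\frac1n+(1-\lambda^{-2})\Big(1-\frac1n\Big).
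\]

\medskip\noindent\textbf{Claim 3}: Choose $t>0$ such that $Z_0=1+tm/(m-1)$ and $Z_1=1+tm$ satisfy $Z_1/Z_0=\lambda^2$. Put $R=\sqrt{Z_0Z_1}$ and
\[
f(x)=\bar x+t\max x+(R-1-t)\min x.
\]
If every column has a zero entry, then any $m-1$ column maxima sum to at least $1$, and so $Z\in[Z_0,Z_1]$. The function $f$ is positively homogeneous and satisfies $f(x+\gamma)=f(x)+R\gamma$. Subtracting the column minima therefore expresses any value of $Z$ as a convex combination of $R$ and a number in $[Z_0,Z_1]$. As $f(\gamma)=R\gamma$, the generated rule is $\lambda$-score-unanimous.

Given $w$, let the $m-1$ agents of smallest weight give everything to $c_1,\dots,c_{m-1}$, respectively, and let the others give everything to $c_m$. The first $m-1$ candidates receive at most $(m-1)/n$ in total under $\avg^w$. Under our rule they receive at least
\[
\frac{t(m-1)}{Z_1}>\frac{Z_1-Z_0}{Z_1}=1-\lambda^{-2}.
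\]
The claim follows for large $n$.

\medskip\noindent\textbf{Claim 4}: With $\beta$ as above, take $f(x)=\bar x+\beta(x)/t$. In an instance with a constant column $\gamma$, either $Z=1$, or another column lies in $O$ and $\gamma<2t$. The additive violation is therefore below $2t$. On the instance from Claim~2, the share of the first candidate tends to $1$ as $t\to0$.
\end{proof}

\begin{remark}
\citet{EGLST} note that anonymity, Pareto optimality, and independence conflict. Theorem~\ref{thm:robust} shows that the conflict does not fade in large electorates: for $n,m\ge3$, no anonymous Pareto optimal rule is $\eps$-independent with $\eps<1/112$. Indeed, let $k=\lfloor(n-1)/2\rfloor$ agents report $(0,0,1)$, another $k$ report $(\frac12,\frac12,0)$, and the rest report $(0,\frac12,\frac12)$, padding with zeros. By (T), a Pareto optimal outcome has $z_1=0$ or $z_2\ge\frac12$. In either case, some share differs from its average by at least $k/(2n)\ge1/8$, so $14\eps\ge1/8$.
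\end{remark}

\section{Conclusion}

We have classified the score-unanimous coordinate-wise rules without anonymity or continuity, and determined the centers of the Pareto optimal ones for $n\ge3$. We have also shown that both characterizations of the average tolerate small violations of their axioms, at a linear cost that is independent of the size of the problem.

The optimal constants for a fixed number of candidates remain open. Proposition~\ref{prop:lower} shows that Claims 1 and 2 of Theorem~\ref{thm:robust} have the right order in $\eps$ and $\lambda-1$, and that the sharp constant of Claim~3 does not carry over to Claim~2. It would also be interesting to know whether the classification by tethered medians has a robust form.

\begin{thebibliography}{99}

\bibitem[Acz\'el and Wagner(1980)]{AW}
J.~Acz\'el and C.~Wagner. A characterization of weighted arithmetic means. \emph{SIAM Journal on Algebraic and Discrete Methods}, 1(3):259--260, 1980.

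\bibitem[Acz\'el et~al.(1984)]{ANW}
J.~Acz\'el, C.~T. Ng, and C.~Wagner. Aggregation theorems for allocation problems. \emph{SIAM Journal on Algebraic and Discrete Methods}, 5(1):1--8, 1984.

\bibitem[Brudnyi and Kalton(2000)]{BK}
Y.~A. Brudnyi and N.~J. Kalton. Polynomial approximation on convex subsets of $\mathbb R^n$. \emph{Constructive Approximation}, 16:161--199, 2000.

\bibitem[Caragiannis et~al.(2024)]{CCP}
I.~Caragiannis, G.~Christodoulou, and N.~Protopapas. Truthful aggregation of budget proposals with proportionality guarantees. \emph{Artificial Intelligence}, 335, 2024.

\bibitem[Elkind et~al.(2023)]{EGLST}
E.~Elkind, M.~Greger, P.~Lederer, W.~Suksompong, and N.~Teh. Settling the score: Portioning with cardinal preferences. arXiv:2307.15586, first posted 2023. Numbering refers to the extended version.

\bibitem[Freeman and Schmidt-Kraepelin(2024)]{FS}
R.~Freeman and U.~Schmidt-Kraepelin. Project-fair and truthful mechanisms for budget aggregation. In \emph{Proceedings of AAAI}, 2024.

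\bibitem[Freeman et~al.(2021)]{FPPV}
R.~Freeman, D.~M. Pennock, D.~Peters, and J.~Wortman Vaughan. Truthful aggregation of budget proposals. \emph{Journal of Economic Theory}, 193, 2021.

\bibitem[Genest and Wagner(1987)]{GW}
C.~Genest and C.~G. Wagner. Further evidence against independence preservation in expert judgement synthesis. \emph{Aequationes Mathematicae}, 32:74--86, 1987.

\bibitem[Ho and Kania(2026)]{HK}
B.~S. Ho and T.~Kania. Halving the original Kalton--Roberts upper bound for nearly additive set functions. arXiv:2606.06807, 2026.

\bibitem[Hyers(1941)]{Hy}
D.~H. Hyers. On the stability of the linear functional equation. \emph{Proceedings of the National Academy of Sciences}, 27:222--224, 1941.

\bibitem[Kalton and Roberts(1983)]{KR}
N.~J. Kalton and J.~W. Roberts. Uniformly exhaustive submeasures and nearly additive set functions. \emph{Transactions of the American Mathematical Society}, 278:803--816, 1983.

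\bibitem[McConway(1981)]{McC}
K.~J. McConway. Marginalization and linear opinion pools. \emph{Journal of the American Statistical Association}, 76:410--414, 1981.

\bibitem[Mossel(2012)]{Mos}
E.~Mossel. A quantitative Arrow theorem. \emph{Probability Theory and Related Fields}, 154:49--88, 2012.

\bibitem[Nascimento(2025)]{Nas}
L.~Nascimento. On the stability of utilitarian aggregation. arXiv:2504.17061, 2025.

\bibitem[Ovchinnikov(2002)]{Ov}
S.~Ovchinnikov. Max-min representation of piecewise linear functions. \emph{Beitr\"age zur Algebra und Geometrie}, 43:297--302, 2002.

\end{thebibliography}
\end{document}
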